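# Source-Free Hamiltonian Hydrodynamics with Vorticity and Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian formulation of relativistic hydrodynamics gives conservation laws with no geometric source terms, but so far only for irrotational barotropic flow. We extend this property to all smooth perfect-fluid flows on an arbitrary spacetime. The Euler equations are shown to be equivalent to a system of source-free conservation laws whose fluxes contain no derivatives of the metric. The system is strongly hyperbolic at every Mach number wherever the density is positive, even when its constraints are violated, and all its characteristic speeds are causal. Primitive variables are recovered uniquely, without division by the density. We also prove that the earlier irrotational system is not strongly hyperbolic in supersonic flow, and that neither this defect nor the restriction to irrotational flow can be removed without additional variables.

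***Introduction.***—Neutron stars in binaries can spin, can be stratified in entropy, and cross the computational grid faster than the sound speed of their outer layers. They are usually evolved with the Valencia formulation [1]. Its momentum and energy equations have sources that contain derivatives of the metric, and its velocity is recovered by dividing by a density that vanishes at the stellar surface.

Building on Lichnerowicz [2] and Carter [3], Markakis [4] removed both features for irrotational barotropic flow (see also [5]). His four conservation laws are source-free on any spacetime and were stated to be strongly hyperbolic for finite sound speed. They have been used to evolve radially pulsating stars [6]. A generalization with the same merits to rotational or baroclinic flow was left open. The closest later work, by Westernacher-Schneider [7], gives baroclinic Hamiltonian formulations, but these contain nonconservative products.

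This paper supplies the generalization. We first show that the fluid variables alone cannot provide it, and then construct a larger system from three known ingredients. The first is the use of vorticity and entropy gradient as unknowns, as in Disconzi and Speck [8]; evolving the vorticity is also suggested in [7]. The second is hyperbolic divergence and curl cleaning [9,10], which is known to restore strong hyperbolicity in other constrained systems and has a covariant form [11]. The third is the identity behind the hydrodynamic impulse $\frac12\int\mathbf x\times\boldsymbol\omega$ [12]. What is new is the resulting system, the proof of its properties, and the obstruction that makes it necessary.

We set $G=c=1$ and use a chart $x^\mu=(t,x^i)$ with spacelike slices. The metric $g$ is smooth, with lapse $\alpha$, shift $\beta^i$ and spatial metric $\gamma_{ij}$. The derivative $\partial_\mu$ acts on coordinate components. We write $\iota$ for the interior product, $\iota_\mu$ for contraction with the $\mu$th coordinate vector, $\iota^\mu=g^{\mu\nu}\iota_\nu$, and $\iota_k=k_\mu\iota^\mu$ for a covector $k$. For any form $A$,

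$$k\wedge\iota_kA+\iota_k(k\wedge A)=k^2A,\qquad \iota_k\iota_kA=0. \tag{1}$$

If $k\ne0$, then $k\wedge A=0$ exactly when $A=k\wedge A'$ for some $A'$.

***Baroclinic thermodynamics.***—We take the specific enthalpy $h$ and specific entropy $s$ as independent variables. The pressure $P(h,s)$ determines the rest-mass density $\rho$, temperature $T$ and sound speed $c_{\rm s}$ through

$$dP=\rho\,(dh-T\,ds),\qquad c_{\rm s}^{-2}=\left(\partial\ln\rho/\partial\ln h\right)_s .$$

For $h>1$ and real $s$, we assume that $\rho$ and $T$ are smooth, with $\rho>0$ and $0<c_{\rm s}<1$. Both $\rho$ and $T$ are assumed continuous up to the vacuum $h=1$, where $\rho=0$. An ideal gas with adiabatic index $1<\Gamma\le2$ is an example. A barotropic fluid is obtained by omitting $s$.

***Hamiltonian hydrodynamics.***—The canonical momentum $p_\mu=hu_\mu$ determines both $h=\sqrt{-g^{\mu\nu}p_\mu p_\nu}$ and the four-velocity $u$. With $J^\mu=\sqrt{-g}\,\rho u^\mu$, the Euler equations take the Carter–Lichnerowicz form [2,3]

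$$\partial_\mu J^\mu=0,\qquad \iota_u\,dp=T\,ds,\qquad \iota_u\,ds=0. \tag{2}$$

Let $\rho_\star=J^t$, $v^i=u^i/u^t$ and

$$H=-p_t=-\beta^ip_i+\alpha\sqrt{h^2+\gamma^{ij}p_ip_j}.$$

For barotropic flow with $dp=0$, Eq. (2) gives the system of [4],

$$\partial_t\rho_\star+\partial_j(\rho_\star v^j)=0,\qquad \partial_tp_i+\partial_iH=0. \tag{3}$$

We call a system *source-free* if it has the form $\partial_\mu F^\mu(x,g,W)=0$, where $F^\mu$ is a smooth function of the coordinates, the undifferentiated metric and the unknowns $W$. Its symbol is $M(k)=k_\mu\,\partial F^\mu/\partial W$. It is strongly hyperbolic if $M(dt)$ is invertible and $M(dt)^{-1}M(\xi)$ is uniformly diagonalizable, with real eigenvalues, for unit $\xi=\xi_idx^i$. The eigenvectors with eigenvalue $\lambda$ form the kernel of $M(\xi-\lambda\,dt)$.

At fixed metric $\delta h=-u^\mu\delta p_\mu$, and therefore

$$\delta J^\mu=\sqrt{-g}\left[\frac\rho h\,G^{\mu\nu}\delta p_\nu+\frac{\partial\rho}{\partial s}u^\mu\delta s\right],\qquad G^{\mu\nu}=g^{\mu\nu}-(c_{\rm s}^{-2}-1)u^\mu u^\nu. \tag{4}$$

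The sound cone is $G(k,k)=0$.

***Limits of the fluid variables.***—We first find all currents $f^\mu(x,g,p,s)$ that are conserved for every flow on every spacetime. The method is that of nonrelativistic classifications such as [13]. By local existence for Eq. (2), the values and first derivatives of $g,p,s$ at a point can be prescribed freely, subject only to Eq. (2). Derivatives of $g$ occur only in its first equation.

Take $\partial p=\partial s=0$. Then $\partial_\mu f^\mu$ must vanish whenever $(\partial J^\mu/\partial g)\cdot\partial_\mu g$ does. Hence $d_gf^\mu=\Lambda\,d_gJ^\mu$ for some function $\Lambda$, where $d_g$ is the differential in $g$ at fixed $x,p,s$.

The four differentials $d_gJ^\mu$ are independent. Indeed, for $n\perp u$, the variation $\delta g^{\mu\nu}=u^\mu n^\nu+n^\mu u^\nu$ changes $J$ along $n$, while $\delta g^{\mu\nu}=n^\mu n^\nu$ changes it along $u$. The integrability conditions $d_g\Lambda\wedge d_gJ^\mu=0$ thus force $d_g\Lambda=0$. Locally, then, $f=\Lambda J+\tilde f$, with $\Lambda$ and $\tilde f$ independent of $g$.

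The continuity equation can always be met by a choice of $\partial g$. Consequently

$$J^\mu\partial_\mu\Lambda+\partial_\mu\tilde f^\mu=0$$

for all $\partial p,\partial s$ that obey the other two equations in (2), where the derivatives are total.

Take $\partial s=0$ and $\partial_\mu p_\nu$ symmetric. As $g$ varies, $J$ fills an open set, so the two terms vanish separately. Thus $\Lambda$ is independent of $x$ and $p$, and $\partial\tilde f^\mu/\partial p_\nu$ is antisymmetric. The second $p$-derivative of $\tilde f$ is then symmetric in one pair of indices and antisymmetric in another, so it vanishes. We obtain

$$f^\mu=\Lambda(s)J^\mu+K^{\mu\nu}(x,s)\,p_\nu+f_0^\mu(x,s),\qquad K^{\mu\nu}=-K^{\nu\mu}. \tag{5}$$

The coefficients are uniquely determined by $f$, so this local form holds on the whole connected state space. Only irrotational, homentropic flows have been used so far.

If vorticity is allowed, $K$ must annihilate every 2-form $\omega$ with $\iota_u\omega=0$. This means $K\wedge u=0$ for an open set of directions $u$, so $K=0$. Allowing any $ds$ with $\iota_uds=0$ then gives $\partial f_0/\partial s=0$. The conserved densities therefore depend on the fluid only through $\rho_\star$ and $s$, and cannot determine its velocity. *No source-free evolution system in the fluid variables alone describes rotational flow on all spacetimes.*

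Now consider irrotational barotropic flow, and any four laws of the form (5) for the four unknowns $p_\mu$. Fix $x$ and $g$. If all four constants $\Lambda_I$ vanish, then $M(dt)$ annihilates $\delta p=dt$ and the system is not hyperbolic. Otherwise we may recombine the laws so that $\Lambda_1=1$ and $\Lambda_2=\Lambda_3=\Lambda_4=0$. With $e_1=(1,0,0,0)$, Eq. (4) gives

$$M(k)\,k=\sqrt{-g}\,(\rho/h)\,G(k,k)\,e_1. \tag{6}$$

Suppose that nonzero covectors $k,y$ satisfy

$$\begin{gathered}K_I(k,y)=0\quad(I=2,3,4),\qquad G(k,k)=0,\\ \kappa:=\sqrt{-g}\,(\rho/h)\,G(k,y)+K_1(k,y)\neq0 .\end{gathered}\tag{7}$$

Then $M(k)y=\kappa e_1$. Put $k_\lambda=k-\lambda\,dt$. By Eq. (6), $M(k_\lambda)k_\lambda=\phi(\lambda)e_1$ with $\phi(0)=0$. The vector $r(\lambda)=k_\lambda-\phi(\lambda)y/\kappa$ therefore obeys $M(k_\lambda)r(\lambda)=O(\lambda^2)$, that is,

$$M(k)\,r(0)=0,\qquad M(k)\,r'(0)=M(dt)\,r(0),\qquad r(0)=k\ne0 .$$

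This is a Jordan chain, so Eq. (7) rules out strong hyperbolicity.

For the system (3), $K_1=0$, and the other three conditions on $K_I$ hold whenever $k_t=y_t=0$. Equation (7) can thus be solved whenever the spatial block $G^{ij}$ is indefinite. Where $\partial_t$ is timelike, Eq. (4) in a frame adapted to $\partial_t$ shows that this happens exactly when the fluid moves faster than $c_{\rm s}$ relative to the coordinate observers. Hence *the system (3) is not strongly hyperbolic in supersonic flow*, which corrects the statement in [4].

Since $c_{\rm s}\to0$ at the surface of a polytropic star, such a supersonic layer lies beneath any part of the surface that moves across the grid. The chain involves $y\not\parallel k$, so it is excited by violations of $dp=0$ and is absent from radial evolutions.

No other choice of the $K_I$ avoids the problem. Suppose the system is strongly hyperbolic at some state, and fix $\xi$. By Eq. (6), at most two members of an eigenbasis are proportional to their own wave covector. So there is an eigenvector $y$, independent of its wave covector $k$, with $K_I(k,y)=0$ for $I=2,3,4$.

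These three conditions do not involve the fluid state and depend only on the plane spanned by $k$ and $y$. Every plane contains a spacelike covector, so we may take $k$ spacelike. Fix any $h>1$, and let $u$ range over the two-dimensional hyperboloid

$$u\cdot u=-1,\qquad u\cdot k=\left[k^2/(c_{\rm s}^{-2}-1)\right]^{1/2}.$$

There $G(k,k)=0$. Since $y\not\parallel k$, the quantity $u\cdot y$ is not constant there, and so neither is $\kappa$. Some $u$ therefore satisfies Eq. (7). *Even for irrotational flow, no source-free system in the fluid variables alone, valid on all spacetimes, is strongly hyperbolic at all velocities.*

***Circulation and constraint waves.***—We now introduce a 1-form $\sigma$ and a 2-form $\omega$, which are to become $ds$ and $dp$. The last two equations in (2) then become the algebraic relations

$$\iota_u\sigma=0,\qquad \iota_u\omega=T\sigma. \tag{8}$$

Their general solution leaves $\sigma_i$ and $\omega_{ij}$ free, and sets

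$$\sigma_t=-v^j\sigma_j,\qquad \omega_{ti}=-L_i,\qquad L_i:=v^j\omega_{ji}-T\sigma_i/u^t. \tag{9}$$

The time component of the second relation follows from the others by contraction with $v^i$. Equation (9) is always understood below.

What remains of the Euler equations is $\partial_\mu J^\mu=0$, $dp=\omega$ and $ds=\sigma$, with the consequences $d\omega=0$ and $d\sigma=0$. For a barotropic fluid, $d\omega=0$ together with Eq. (8) is Kelvin's theorem.

These equations are overdetermined. Keeping only their time components would freeze constraint errors to the grid, which caused the resonance in Eq. (3). We instead let the errors travel at the speed of light. Define $DA:=\partial_\mu(\iota^\mu A)$, and introduce a 2-form $B$, two 3-forms $Q,Y$ and two 4-forms $b,Z$. Consider

$$\begin{aligned}
\partial_\mu J^\mu&=0, & d\omega+DZ&=0,\\
d\sigma+DY&=0, & dY&=0,\\
dp+DQ&=\omega, & dQ&=0,\\
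ds+DB&=\sigma, & dB+Db&=0 .
\end{aligned}\tag{10}$$

There are $1+4+6+1+6+1+4+4=27$ equations. The unknowns $W$ are the 11 components $(p_\mu,s,\sigma_i,\omega_{ij})$ and the 16 auxiliary components. We call initial data *physical* if

$$\sigma_i=\partial_is,\qquad \omega_{ij}=\partial_ip_j-\partial_jp_i,\qquad B=b=Q=Y=Z=0\quad\text{at }t=0. \tag{11}$$

Any Euler data can be completed in this way.

To see that these conditions propagate, suppose that two forms $A,C$ obey

$$dA=0,\qquad DA+C=0,\qquad dC=0,$$

with $A=0$ and $dt\wedge C=0$ at $t=0$. Then $(dD+Dd)A=0$. By Eq. (1), this is a linear homogeneous wave equation with principal part $g^{\mu\nu}\partial_\mu\partial_\nu$.

At $t=0$ we have $dA=dt\wedge\partial_tA$ and $DA=\iota^t\partial_tA$. Equation (1) with $k=dt$ then gives

$$g^{tt}\partial_tA=dt\wedge DA+\iota^t\,dA=-dt\wedge C=0.$$

The Cauchy data of $A$ vanish, so $A=0$ and $C=0$ in the domain of dependence, by uniqueness for wave equations [14]. The argument covers $C^1$ solutions, since their extension by zero to $t<0$ is a distributional solution.

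Apply this, in order, to

$$(A,C)=(Y,d\sigma),\quad(Z,d\omega),\quad(Q,dp-\omega),\quad(b,dB),\quad(B,ds-\sigma).$$

At each step, the differential hypotheses follow from Eq. (10), from the earlier steps, or because a 4-form is closed. The initial hypotheses follow from Eq. (11), since $dt\wedge C$ involves only the spatial components of $C$.

All auxiliary fields therefore vanish, while $\omega=dp$ and $\sigma=ds$. Equation (8) then yields Eq. (2). Conversely, any $C^2$ solution of Eq. (2) solves Eq. (10) with these values of the additional fields.

***Source-free hydrodynamics.***—Since $dA=\partial_\mu(dx^\mu\wedge A)$, each left side in Eq. (10) is a divergence whose flux is algebraic in the metric. Only the sources $\omega$ and $\sigma$ remain. They can be absorbed without further variables, because they are the traces of fluxes that are already conserved.

Let $X=x^\mu\partial_\mu$ and define the form-valued fluxes

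$$\begin{aligned}
F_\rho^\mu&=J^\mu, & F_\omega^\mu&=dx^\mu\wedge\omega+\iota^\mu Z,\\
F_\sigma^\mu&=dx^\mu\wedge\sigma+\iota^\mu Y, & F_Y^\mu&=dx^\mu\wedge Y,\\
F_p^\mu&=dx^\mu\wedge p+\iota^\mu Q-\tfrac12\iota_XF_\omega^\mu, & F_Q^\mu&=dx^\mu\wedge Q,\\
F_s^\mu&=s\,dx^\mu+\iota^\mu B-\tfrac13\iota_XF_\sigma^\mu, & F_B^\mu&=dx^\mu\wedge B+\iota^\mu b .
\end{aligned}\tag{12}$$

For a form of degree $q$ one has $\iota_\mu(dx^\mu\wedge A)=(4-q)A$. Also $\iota_\mu\iota^\mu=0$, by the symmetry of $g^{\mu\nu}$. Hence $\iota_\mu F^\mu_\omega=2\omega$ and $\iota_\mu F^\mu_\sigma=3\sigma$. The product rule $\partial_\mu(\iota_XF^\mu)=\iota_\mu F^\mu+\iota_X\partial_\mu F^\mu$ now gives

$$\begin{aligned}
\partial_\mu F_p^\mu&=dp+DQ-\omega-\tfrac12\iota_X\partial_\mu F_\omega^\mu,\\
\partial_\mu F_s^\mu&=ds+DB-\sigma-\tfrac13\iota_X\partial_\mu F_\sigma^\mu .
\end{aligned}$$

Collect the components of Eq. (12) into $\mathbf U=F^t$ and $\mathbf F^j=F^j$. Then Eq. (10) is equivalent, by an invertible triangular recombination, to

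$$\boxed{\;\partial_t\mathbf U+\partial_j\mathbf F^j=0\;}\tag{13}$$

Equation (13) is our main result. *On any spacetime, and for any equation of state as above, it is a source-free system with the following properties.*

1. *For physical initial data it is equivalent to the Euler equations, with arbitrary vorticity and entropy gradient.*
2. *It is strongly hyperbolic at every state with $\rho>0$, for all velocities and all values of $\sigma$, $\omega$ and the auxiliary fields. Its characteristic speeds are those of the flow, of sound and of light.*
3. *Every $\mathbf U\in\mathbb R^{27}$ with $\rho_\star\ge0$ corresponds to exactly one state, which is found without division by $\rho$.*

The first property was proved above, and the other two are proved below.

When the auxiliary fields vanish, the evolution equations in (13) are the continuity equation and

$$\begin{aligned}
&\partial_t\left(p_i+\tfrac12x^j\omega_{ji}\right)+\partial_l\left[\delta^l_i\left(H-\tfrac12x^jL_j\right)+\tfrac12x^lL_i\right]=0,\\
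&\partial_t\left(s+\tfrac13x^j\sigma_j\right)+\partial_l\left(\tfrac13x^lv^j\sigma_j\right)=0,\\
&\partial_t\omega_{ij}+\partial_iL_j-\partial_jL_i=0,\qquad \partial_t\sigma_i+\partial_i(v^j\sigma_j)=0 .
\end{aligned}$$

The conserved momentum is thus $\mathbf p-\frac12\mathbf x\times\boldsymbol\omega$, the canonical momentum minus the impulse density. For $\omega=\sigma=0$ we recover Eq. (3).

***Strong hyperbolicity.***—The recombination does not affect the kernel of the symbol, so we may work with Eq. (10). The invertibility of $M(dt)$ is shown, independently, in the next section. The kernel of $M(k)$ is given by

$$\begin{aligned}
k_\mu\delta J^\mu&=0, & k\wedge\delta\omega+\iota_k\delta Z&=0,\\
k\wedge\delta\sigma+\iota_k\delta Y&=0, & k\wedge\delta Y&=0,\\
k\wedge\delta p+\iota_k\delta Q&=0, & k\wedge\delta Q&=0,\\
k\,\delta s+\iota_k\delta B&=0, & k\wedge\delta B+\iota_k\delta b&=0,
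\end{aligned}\tag{14}$$

for variations that obey the linearization of Eq. (8),

$$\iota_u\delta\sigma+\iota_{\delta u}\sigma=0,\qquad \iota_u\delta\omega+\iota_{\delta u}\omega=\sigma\,\delta T+T\,\delta\sigma. \tag{15}$$

If $u\cdot k\ne0$, any solution of Eq. (14) can be corrected to satisfy Eq. (15) as well. Adding $ak$ to $\delta\sigma$ and $k\wedge y$ to $\delta\omega$ leaves Eq. (14) unchanged. Choose $a$ to satisfy the first condition in (15). The residual of the second is

$$R=\sigma\,\delta T+T\delta\sigma-\iota_{\delta u}\omega-\iota_u\delta\omega .$$

By Eq. (8), $\iota_uR=T(\iota_u\delta\sigma+\iota_{\delta u}\sigma)=0$. The choice $y=R/(u\cdot k)$ then gives $\iota_u(k\wedge y)=R$, which removes the residual.

We can now exhibit three families of modes.

*Flow modes, $u\cdot k=0$.* Let only $\delta\sigma=ak$ and $\delta\omega=k\wedge y$ be nonzero. Equation (14) holds, and Eq. (15) reduces to $u\cdot y=-Ta$. Since $y$ matters only modulo $k$, this gives three independent modes.

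*Sound modes, $G(k,k)=0$.* Take $\delta p=k$, with all other variations zero. Equation (14) holds by Eq. (4). Since $u\cdot k\neq0$, the correction above gives one mode.

*Light modes, $k^2=0$.* Here $u\cdot k\ne0$ and $G(k,k)=-(c_{\rm s}^{-2}-1)(u\cdot k)^2\ne0$. Choose $\delta Y$ and $\delta Q$ annihilated by $k\wedge$, which gives three parameters each. Choose $\delta Z$ and $\delta b$ freely, which gives one each. By Eq. (1), $k\wedge\iota_k\delta b=0$, so the last equation in (14) has a three-parameter family of solutions $\delta B$. This makes eleven parameters.

Equation (1) also shows that $k\wedge$ annihilates $\iota_k\delta Y$, $\iota_k\delta Z$ and $\iota_k\delta Q$, and that

$$k\wedge\iota_k\delta B=-\iota_k(k\wedge\delta B)=\iota_k\iota_k\delta b=0 .$$

The corresponding equations in (14) can therefore be solved for $\delta\sigma$, $\delta\omega$, $\delta p$ and $\delta s$. Since $G(k,k)\neq0$, adding a multiple of $k$ to $\delta p$ enforces $k_\mu\delta J^\mu=0$. The correction above then enforces Eq. (15). We obtain eleven independent modes.

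Fix a spatial $\xi\neq0$ and set $k=\xi-\lambda\,dt$, which never vanishes. Let $|k|$ be its Euclidean norm in the rest frame of the fluid. The ratio $u\cdot k/|k|$ is continuous in $\lambda$. Because $dt$ is timelike, its limits as $\lambda\to\pm\infty$ have opposite signs and modulus greater than $1/\sqrt2$. It therefore takes each of the five distinct values

$$0,\qquad \pm\frac{c_{\rm s}}{\sqrt{1+c_{\rm s}^2}},\qquad \pm\frac1{\sqrt2}.$$

These give one flow eigenvalue, two sound eigenvalues and two light eigenvalues. Their eigenspaces have total dimension at least

$$3+2\times1+2\times11=27.$$

The symbol is thus diagonalizable, with real eigenvalues of constant multiplicity. Unlike the grid-bound modes of Eq. (3), no two families can meet, whatever the Mach number.

Each eigenvalue $\lambda_n$ is a simple root of a linear or quadratic equation, so it is smooth in $\xi$, $g$ and $W$. The same is true of the eigenprojectors

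$$\Pi_n=\prod_{m\ne n}\frac{M(dt)^{-1}M(\xi)-\lambda_m}{\lambda_n-\lambda_m}.$$

Then $\sum_n\Pi_n^{\mathsf T}\Pi_n$ is a smooth, positive definite symmetrizer, homogeneous of degree zero in $\xi$. This proves the second property.

A quasilinear system in three space dimensions with such a symmetrizer has a unique local solution in $C([0,\tau];H^N)$ for data in $H^N$, $N>5/2$ [15]. This applies to Eq. (10), for instance, when the metric is flat outside a compact spatial region and the data differ from a uniform state with $\rho>0$ by an $H^N$ function, with $\rho$ bounded away from zero.

Strong hyperbolicity persists when the metric is dynamical. In harmonic gauge, the Einstein equations are a symmetric hyperbolic first-order system for $(g,\partial g)$ [16], in which the fluid appears undifferentiated. Equation (10) contains $\partial g$ undifferentiated. The principal part of the coupled system is therefore block diagonal.

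***Recovery of primitive variables.***—Given $\mathbf U$, first undo the recombination by setting

$$\hat U_p=U_p+\tfrac12\iota_XU_\omega,\qquad \hat U_s=U_s+\tfrac13\iota_XU_\sigma .$$

Equation (1) with $k=dt$ gives the auxiliary fields explicitly:

$$\begin{aligned}
g^{tt}Y&=dt\wedge U_\sigma+\iota^tU_Y, & g^{tt}Z&=dt\wedge U_\omega,\\
g^{tt}Q&=dt\wedge\hat U_p+\iota^tU_Q, & g^{tt}b&=dt\wedge U_B,\\
g^{tt}B&=dt\wedge\hat U_s+\iota^tU_B .
\end{aligned}$$

Subtracting $\iota^tY$, $\iota^tZ$, $\iota^tQ$ and $\iota^tB$ from $U_\sigma$, $U_\omega$, $\hat U_p$ and $\hat U_s$ then gives $\sigma_i$, $\omega_{ij}$, $p_i$ and $s$. The linear map from these 26 unknowns to the 26 densities other than $\rho_\star$ is thus injective, and hence bijective.

As in [4], one scalar equation remains for $h$:

$$\rho_\star=\sqrt\gamma\,\rho(h,s)\sqrt{1+\gamma^{ij}p_ip_j/h^2}. \tag{16}$$

At fixed $p_i$ and $s$,

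$$\frac{\partial\ln\rho_\star}{\partial\ln h}=\frac1{c_{\rm s}^2}-\frac{\gamma^{ij}p_ip_j}{h^2+\gamma^{ij}p_ip_j}>0. \tag{17}$$

The right side of Eq. (16) vanishes at $h=1$. It is unbounded as $h\to\infty$, because $c_{\rm s}<1$ makes $\rho/h$ increasing. So there is exactly one root $h\ge1$ for each $\rho_\star\ge0$.

Finally, $p_t=-H$ and $u_\mu=p_\mu/h$, and Eq. (9) supplies the remaining components. No step divides by $\rho$, and the fluxes are continuous up to the vacuum. This proves the third property. Equation (17) also shows that $M(dt)=\partial\mathbf U/\partial W$ is invertible for $\rho>0$, as used above.

***Conclusions.***—Source-free evolution on an arbitrary spacetime does not require the flow to be irrotational or barotropic. Equation (13) keeps the advantages of the system in [4] for all smooth perfect-fluid flows, and is strongly hyperbolic in the supersonic regime where that system is not.

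Simpler flows need fewer variables, and the proofs carry over after deleting the unused fields. A spinning barotropic star needs only the 12 components of $(p,\omega,Q,Z)$. Irrotational flow needs the 8 components of $(p,Q)$, and its fluxes have no explicit coordinate dependence. Some additional variables are unavoidable, as we have shown, although we do not claim that these counts are minimal.

Several caveats remain. The equivalence with the Euler equations concerns smooth flow: as with other Hamiltonian formulations [7], the jump conditions should not be used for shocks. Hyperbolicity is proved for $\rho>0$, so the free-boundary problem at the stellar surface is not addressed, although the recovery remains well defined there. The fluxes depend on an arbitrary coordinate origin, as angular momentum does; the equivalent form (10) avoids this at the cost of two sources that contain no metric derivatives. No numerical tests have been performed, and the practical cost of the auxiliary fields remains to be assessed.

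**References**

[1] F. Banyuls, J. A. Font, J. M. Ibáñez, J. M. Martí and J. A. Miralles, Astrophys. J. **476**, 221 (1997).

[2] A. Lichnerowicz, *Relativistic Hydrodynamics and Magnetohydrodynamics* (Benjamin, 1967).

[3] B. Carter, in *Active Galactic Nuclei*, edited by C. Hazard and S. Mitton (Cambridge University Press, 1979).

[4] C. M. Markakis, arXiv:1410.7777.

[5] C. Markakis, K. Uryū, E. Gourgoulhon, J.-P. Nicolas, N. Andersson, A. Pouri and V. Witzany, arXiv:1612.09308.

[6] J. R. Westernacher-Schneider, C. Markakis and B. J. Tsao, arXiv:1912.03701.

[7] J. R. Westernacher-Schneider, arXiv:2004.15000.

[8] M. M. Disconzi and J. Speck, arXiv:1809.06204.

[9] C.-D. Munz *et al.*, J. Comput. Phys. **161**, 484 (2000); A. Dedner *et al.*, J. Comput. Phys. **175**, 645 (2002).

[10] M. Dumbser, F. Fambri, E. Gaburro and A. Reinarz, arXiv:1909.03455; S. Chiocchetti, I. Peshkov, S. Gavrilyuk and M. Dumbser, arXiv:2002.08818.

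[11] F. Abalos, O. Reula and D. Hilditch, arXiv:2410.18286.

[12] P. G. Saffman, *Vortex Dynamics* (Cambridge University Press, 1992), Ch. 3.

[13] S. C. Anco, A. Dar and N. Tufail, arXiv:1503.08859.

[14] C. Bär, N. Ginoux and F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization* (EMS, 2007), Ch. 3.

[15] M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE* (Birkhäuser, 1991), Ch. 5; G. Métivier, *Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems* (Edizioni della Normale, 2008), Ch. 7.

[16] A. E. Fischer and J. E. Marsden, Commun. Math. Phys. **28**, 1 (1972).
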